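\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ii}{\sqrt{-1}\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A block Sinkhorn decomposition for the double coset space
$U(m)^r\backslash U(rm)/U(m)^r$,\\ and codes for general noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
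\maketitle

\begin{abstract}
We prove the $DXZ$ conjecture of De Vos, Idel and De Baerdemacker. For every
divisor $m$ of $n$, any unitary matrix of size $n$ can be multiplied on the two
sides by block diagonal unitary matrices, with blocks of size $m$, so that all
its block row sums and block column sums become the identity. This was known for
$m=1$, and for $n=2m$, where the block diagonal subgroup is symmetric. We show
that a generic matrix has at least $2^{n-m}$ such decompositions, and that this
bound is attained. The proof applies loops of matrix blocks
to the Floer cohomology of a single orbit.
Iterating the decomposition then parametrizes $U(rm)$ by exactly $r^2$ copies of $U(m)$.

The theorem says that any two projective measurements with $r$ outcomes of rank
$m$ have a common error-detecting code of dimension $m$. By a separate argument
we show that every operator system of dimension $d$ on $\C^n$ has a code of
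dimension $\lfloor n/d\rfloor$. This is within one of the optimum, and replaces
the bound of order $n/d^2$ of Knill, Laflamme and Viola.
\end{abstract}

\tableofcontents

\section{Introduction and statement of main results}

\noindent\textbf{1.1.}\enspace
Let $n=rm$ with $r\ge2$, and view matrices of size $n$ as $r\times r$ arrays of
blocks of size $m$. We study the double cosets of the pair
\[
 (G,L)=(U(n),\,U(m)\times\dots\times U(m)).
\]
We set
\[
 E:=r^{-1/2}\,{}^t(I_m,\dots,I_m)\in M(n,m;\C),\qquad
 X:=\{x\in G: xE=E\}.
\]
The group $X\simeq U(n-m)$ consists of the unitary matrices whose block row sums
and block column sums all equal $I_m$. Let $L_1$ be the subgroup of $L$ whose
first block is $I_m$. A \textit{$DXZ$ decomposition} of $g\in G$ is an expression
\[
 g=D\,x\,Z\qquad(D\in L,\ x\in X,\ Z\in L_1).
\]
Since $\dim L+\dim X+\dim L_1=n^2$, there is no parameter to spare.

\begin{conjecture}[De Vos--Idel--De Baerdemacker \cite{DID}]\label{conj}
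For all $r$ and $m$, every element of $G$ has a $DXZ$ decomposition.
\end{conjecture}

\medbreak\noindent\textbf{1.2.}\enspace
The two extreme cases are theorems.

For $m=1$, the statement is the unitary analogue of Sinkhorn's normal form. It
was conjectured in \cite{DD14}, and Idel and Wolf \cite{IW} deduced it from the
non-displaceability of the Clifford torus in projective space \cite{BEP,Cho}.

For $r=2$, the pair $(G,L)$ is symmetric, and F\"uhr and Rzeszotnik \cite{FR}
proved the statement by linear algebra. This case is the basis of the block-$ZXZ$
synthesis of quantum circuits \cite{DD16,KA}.

What remains is the case where $L$ is neither abelian nor symmetric, that is,
$m\ge2$ and $r\ge3$. For it, \cite{DID} offers a numerical algorithm and points to
a relation with the Arnold conjecture.

\medbreak\noindent\textbf{1.3.}\enspace
Double cosets of non-symmetric Levi subgroups of $U(n)$ were investigated by
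Kobayashi \cite{Ko}, with $O(n)$ as the middle factor. Our argument has three points of resemblance to
that paper.
\begin{enumerate}
\item A decomposition of $G$ is read as an intersection property of $L$-orbits on
a flag variety, realized as a set of Hermitian matrices $P$.
\item The $L$-action is handled through the blocks $P_{ij}$ and their products
along loops, the first of which is $1\to2\to3\to1$ \cite[\S6]{Ko}.
\item One decomposition is iterated along a descending chain of subgroups. Compare
the \textit{herringbone stitch} \cite[\S3]{Ko}.
\end{enumerate}
In \cite{Ko} the loop $1\to2\to3\to1$ creates an obstruction to a decomposition.
Here it removes one. Floer theory attaches to each pair of blocks an obstruction
$c_{ij}\in\F_2$. By symmetry these are all equal, and the loop gives
$c_{12}+c_{23}=c_{13}$. So they vanish as soon as there are three blocks, which is
exactly when $(G,L)$ is not symmetric.

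\medbreak\noindent\textbf{1.4.}\enspace
By a \textit{frame} we mean a matrix $V\in M(n,m';\C)$ with $V^*V=I_{m'}$ and
$m'\ge1$. We write $V_1,\dots,V_r\in M(m,m';\C)$ for its blocks, and
$G_V:=\{g\in G:gV=V\}$. Our first result determines which of these subgroups can
serve as a middle factor.

\begin{maintheorem}\label{thm:A}
For a frame $V$, the following three conditions are equivalent:
\begin{enumerate}
\item[\upshape i)] $G=L\,G_V\,L$.
\item[\upshape ii)] The orbit $LV$ meets its translate $gLV$ for every $g\in G$.
\item[\upshape iii)] $V_i^*V_i=\frac1rI_{m'}$ for $1\le i\le r$.
\end{enumerate}
Moreover $G=LXL_1$. Thus Conjecture~\ref{conj} is true.
\end{maintheorem}

\begin{rem}
For $r\ge3$ the proof is not constructive. It says nothing about the convergence
of the algorithm in \cite{DID}.
\end{rem}

\medbreak\noindent\textbf{1.5.}\enspace
Next we count the decompositions and iterate them. For $0\le i\le r-1$ we set
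\[
 G_i:=\{I_{im}\}\times U(n-im),\qquad L_i:=L\cap G_i\simeq U(m)^{r-i}.
\]
For $i\le r-2$, we fix a matrix in $\{I_i\}\times O(r-i)$ whose $(i+1)$-st column
is $(r-i)^{-1/2}\,{}^t(0,\dots,0,1,\dots,1)$. Multiplying each of its entries by
$I_m$ gives an element $b_i\in O(n)$.

\begin{maintheorem}\label{thm:B}
\begin{enumerate}
\item[\upshape 1)] Almost every $g\in G$ has at least $2^{n-m}$ $DXZ$
decompositions. On a non-empty open subset of $G$ there are exactly $2^{n-m}$.
\item[\upshape 2)] We have
\[
 G=(L_0b_0)(L_1b_1)\cdots(L_{r-2}b_{r-2})\;L_{r-1}\;
 (b_{r-2}^{-1}L_{r-1})\cdots(b_1^{-1}L_2)(b_0^{-1}L_1).
\]
The right-hand side contains $r^2$ copies of $U(m)$, and hence exactly $\dim G$
real parameters.
\end{enumerate}
\end{maintheorem}

For $r=2$, part 2) is the block-$ZXZ$ formula of \cite{DD16}. For $m=1$, an
iteration of this kind appears in \cite{IW}.

\medbreak\noindent\textbf{1.6.}\enspace
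Condition iii) is familiar in quantum error correction. An \textit{operator
system} is a complex subspace $\mathcal S\subset M(n,\C)$ which contains $I_n$ and
is stable under adjoints. A \textit{code} for $\mathcal S$ is the column space of
a frame $V$ such that $V^*AV$ is a scalar matrix for every $A\in\mathcal S$. Let
$\kappa(n,d)$ be the largest $k$ such that every operator system on $\C^n$ of
dimension at most $d$ has a code of dimension $k$.

Knill, Laflamme and Viola \cite{KLV} proved a lower bound of order $n/d^2$ for
$\kappa(n,d)$, while diagonal matrices give an upper bound of order $n/d$. The
same gap appears in the work of Li and Poon \cite{LP} on joint higher rank
numerical ranges, where $n\ge(k-1)d^2$ is shown to suffice, and in Weaver's
quantum Tur\'an problem \cite{We}. For sharp results when $d$ is small, see
\cite{LPS,AK}. We know of no general lower bound of better order than $n/d^2$.

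\begin{maintheorem}\label{thm:C}
For $1\le d\le n$ we have
\[
 \lfloor n/d\rfloor\le\kappa(n,d)\le\lceil n/d\rceil .
\]
Furthermore, $\kappa(n,d)\ge2$ if and only if $n>d$.
\end{maintheorem}

This determines $\kappa(n,d)$ when $d$ divides $n$ or $n\le2d$. In the other cases
it leaves two consecutive values, and we do not decide between them.
Theorem~\ref{thm:C} also gives a decomposition for Levi subgroups with unequal
blocks (Theorem~\ref{thm:unequal}).

\medbreak\noindent\textbf{1.7.}\enspace
Section~\ref{sec:sym} moves the problem to the Grassmannian and treats $r=2$.
Sections~\ref{sec:orbit} and~\ref{sec:loop} treat $r\ge3$. Theorems~\ref{thm:A}
and~\ref{thm:B} are deduced in Sections~\ref{sec:A} and~\ref{sec:B}.
Section~\ref{sec:codes} contains the proof of Theorem~\ref{thm:C}, which is
elementary and independent of the rest.

\section{Symmetric case}\label{sec:sym}

We begin with a reformulation valid for every $r$. Let $\Gr$ be the Grassmannian
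of $m$-planes in $\C^n$, realized as the set of orthogonal projections of rank $m$.
The group $G$ acts by $g\cdot P=gPg^{-1}$. We set
\[
 \Lambda:=\{P\in\Gr: P_{ii}=\tfrac1rI_m\ \ (1\le i\le r)\}.
\]
If $V$ is a frame with $m$ columns, then $(VV^*)_{ii}=V_iV_i^*$, and $V_i$ is a
square matrix. Hence
\begin{equation}\label{eqn:frame}
 VV^*\in\Lambda\iff \sqrt r\,V_i\in U(m)\ \text{ for all } i\iff V\in LE.
\end{equation}
So $\Lambda$ is the $L$-orbit of $EE^*$. The isotropy subgroup is the diagonal copy
of $U(m)$, and therefore $L_1$ acts simply transitively on $\Lambda$.

\begin{lemma}\label{lem:bij}
The $DXZ$ decompositions of $g$ are in bijection with the points of
$\Lambda\cap g^{-1}\cdot\Lambda$. Their number depends only on the double coset
$LgL$.
\end{lemma}

\begin{proof}
Each point of $\Lambda$ is $Z^{-1}\cdot EE^*$ for a unique $Z\in L_1$. By
\eqref{eqn:frame}, it lies in $g^{-1}\cdot\Lambda$ if and only if $gZ^{-1}E=DE$ for
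some $D\in L$. Such a $D$ is unique, and the equation means
$D^{-1}gZ^{-1}\in X$. The second assertion holds because $\Lambda$ is $L$-stable.
\end{proof}

For $r=2$ we use the Cartan, or cosine-sine, decomposition. The form below differs
from \cite[Theorem~2.2]{Ko} by conjugation with an element of $L$.

\begin{fact}\label{fact:CS}
Let $r=2$. Every double coset $LgL$ contains a matrix
\[
 a(\Theta)=\begin{pmatrix}\cos\Theta&\ii\sin\Theta\\
 \ii\sin\Theta&\cos\Theta\end{pmatrix}
\]
with $\Theta$ real and diagonal.
\end{fact}

\begin{proposition}[cf.\ \cite{FR}]\label{prop:sym}
If $r=2$, then $\Lambda\cap g^{-1}\cdot\Lambda$ has at least $2^m$ points for
every $g\in G$.
\end{proposition}

\begin{proof}
We may assume $g=a(\Theta)$. For $S=\diag(\pm1,\dots,\pm1)$ we have
\[
 a(\Theta)\begin{pmatrix}I_m\\S\end{pmatrix}
 =\begin{pmatrix}e^{\ii S\Theta}\\ S\,e^{\ii S\Theta}\end{pmatrix}.
\]
Both blocks on the right are unitary. By \eqref{eqn:frame}, the graphs of the $2^m$
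matrices $S$ are points of the intersection.
\end{proof}

\section{Non-symmetric case 1: the orbit $\Lambda$}\label{sec:orbit}

We equip $\Gr$ with a $G$-invariant K\"ahler form $\omega$. Up to a non-zero real
factor,
\[
 \omega_P([\xi,P],[\eta,P])=\ii\tr(P[\xi,\eta])
 \qquad(\xi,\eta\in\mathfrak u(n)).
\]
For a Hermitian matrix $A$, the Hamiltonian flow of $P\mapsto\tr(AP)$ is the action
of $\exp(\ii tA)$, up to a rescaling of $t$. In particular, every element of $G$
acts as a Hamiltonian diffeomorphism. The group $\pi_2(\Gr)\simeq\Z$ is generated
by a projective line, on which the first Chern class takes the value $n$.

Let $\mu$ denote the Maslov index. A Lagrangian submanifold is \textit{monotone} if
the symplectic area is a positive multiple of $\mu$ on the relative second homotopy
group. Its \textit{minimal Maslov number} is the positive generator of the image
of $\mu$.

\begin{proposition}\label{prop:monotone}
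$\Lambda$ is a closed connected monotone Lagrangian submanifold of $\Gr$, with
minimal Maslov number $2m$.
\end{proposition}

\begin{proof}
If $\xi,\eta$ lie in the Lie algebra of $L$, then $[\xi,\eta]$ is block diagonal
with traceless blocks. Hence $\tr(P[\xi,\eta])=0$ for $P\in\Lambda$, and $\Lambda$
is isotropic. It is Lagrangian because
$\dim\Lambda=(r-1)m^2=m(n-m)=\dim_\C\Gr$.

Let $\St$ be the manifold of frames with $m$ columns. It is $2(n-m)$-connected,
hence $2$-connected. The map $V\mapsto VV^*$ is a principal $U(m)$-bundle
$\St\to\Gr$, and the preimage of $\Lambda$ is $LE\simeq L$. Therefore
\begin{equation}\label{eqn:pi2}
 \pi_2(\Gr,\Lambda)\simeq\pi_2(\St,LE)\simeq\pi_1(L)\simeq\Z^r .
\end{equation}
Let $\beta_1,\dots,\beta_r$ be the standard basis. The class $\beta_i$ is
represented by the disc which sends $z$ $(|z|\le1)$ to the column space of
\[
 {}^t\bigl(I_m,\dots,I_m,\ \diag(z,1,\dots,1),\ I_m,\dots,I_m\bigr),
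\]
with $z$ in the $i$-th block. This disc is holomorphic and non-constant, so it has
positive area. Block permutation matrices preserve $\omega$, $\Lambda$ and the base
point $EE^*$, and permute the discs transitively. Thus neither the area nor the
Maslov index of $\beta_i$ depends on $i$.

Under \eqref{eqn:pi2}, the map $\pi_2(\Gr)\to\pi_2(\Gr,\Lambda)$ is the connecting
isomorphism $\pi_2(\Gr)\simeq\pi_1(U(m))$ followed by the map induced by the
diagonal embedding $U(m)\to L$. So $\beta_1+\dots+\beta_r$ is the image of a
generator of $\pi_2(\Gr)$. Its area is positive, so this generator is the line, and
$\mu(\beta_1+\dots+\beta_r)=2n$. It follows that $\mu(\beta_i)=2m$ for every $i$,
which proves both remaining assertions.
\end{proof}

\section{Non-symmetric case 2: the loop $1\to2\to3\to1$}\label{sec:loop}

Our only input from Floer theory is Oh's spectral sequence \cite{Oh}. Its
multiplicative structure is due to Buhovsky \cite{Bu} and Biran--Cornea \cite{BC}.
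For its naturality see \cite{BC,Sm}. We state it with the Laurent variable
suppressed.

\begin{fact}\label{fact:Oh}
Let $\Lambda$ be a closed connected monotone Lagrangian submanifold of a closed
symplectic manifold, with minimal Maslov number $N\ge2$. There are graded
$\F_2$-algebras $\mathcal E_s$ $(s\ge1)$ with differentials $\partial_s$ of degree
$1-sN$ such that the following hold.
\begin{enumerate}
\item[\upshape 1)] $\mathcal E_1=H^*(\Lambda;\F_2)$ with the cup product. Each
$\partial_s$ satisfies the Leibniz rule, and $\mathcal E_{s+1}$ is the cohomology
algebra of $(\mathcal E_s,\partial_s)$.
\item[\upshape 2)] If a symplectomorphism $\psi$ satisfies $\psi(\Lambda)=\Lambda$,
then $\partial_1$ commutes with $(\psi|_\Lambda)^*$.
\item[\upshape 3)] If $\varphi$ is a Hamiltonian diffeomorphism and
$\varphi(\Lambda)$ is transverse to $\Lambda$, then
$\#(\Lambda\cap\varphi(\Lambda))\ge\dim\mathcal E_\infty$.
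\end{enumerate}
\end{fact}

It is a standard step to reduce the degeneration of this sequence to the generators
of degree $N-1$ \cite{Bu,BC}. The use of discrete symmetries to constrain
$\partial_1$ on those generators was developed by Smith \cite{Sm}. The Floer theory
of our $\Lambda$ for $r=2$ is studied in \cite{NU,EL}.

\begin{theorem}\label{thm:floer}
Let $r\ge3$, and let $\varphi$ be a Hamiltonian diffeomorphism of $\Gr$. Then
$\Lambda\cap\varphi(\Lambda)\ne\emptyset$. If the intersection is transverse, it
has at least $2^{n-m}$ points.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:monotone}, Fact~\ref{fact:Oh} applies with $N=2m$.

Step 1. For $i\ne j$ we define
\[
 p_{ij}:\Lambda\to U(m),\qquad P\mapsto rP_{ij}.
\]
If $P=VV^*$ and $u_i:=\sqrt r\,V_i$, then $p_{ij}(P)=u_iu_j^{-1}$. Hence the
adjacent pairs of blocks give a diffeomorphism
\begin{equation}\label{eqn:chain}
 (p_{12},p_{23},\dots,p_{r-1,r}):\Lambda\xrightarrow{\ \sim\ }U(m)^{r-1},
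\end{equation}
and the product along the loop $1\to2\to3\to1$ is constant on $\Lambda$:
\begin{equation}\label{eqn:loop}
 p_{12}\,p_{23}\,p_{13}^{-1}=I_m .
\end{equation}

Step 2. The Hopf algebra $H^*(U(m);\F_2)$ is an exterior algebra on primitive
classes $e_1,\dots,e_m$ with $\deg e_a=2a-1$. Primitivity means that
$(ff')^*e_a=f^*e_a+f'^*e_a$ for the pointwise product of two maps $f,f'$ into
$U(m)$. We set $x^a_{ij}:=p_{ij}^*e_a$. By \eqref{eqn:chain}, the classes
$x^a_{i,i+1}$ generate $H^*(\Lambda;\F_2)$, which has dimension
$2^{m(r-1)}=2^{n-m}$. By \eqref{eqn:loop},
\begin{equation}\label{eqn:add}
 x^m_{12}+x^m_{23}=x^m_{13}.
\end{equation}

Step 3. The class $\partial_1x^a_{ij}$ has degree $2a-2m$, so it vanishes for
$a<m$. For $a=m$ we get a scalar
\[
 c_{ij}:=\partial_1x^m_{ij}\in H^0(\Lambda;\F_2)=\F_2 .
\]
For any $i\ne j$ there is a block permutation $\psi$ with
$p_{12}\circ\psi=p_{ij}$. It is a symplectomorphism preserving $\Lambda$, and it
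acts trivially on $H^0$. So Fact~\ref{fact:Oh}~2) gives $c_{ij}=c_{12}$. Applying
$\partial_1$ to \eqref{eqn:add}, we obtain $c_{12}+c_{12}=c_{12}$, that is,
$c_{12}=0$. Thus $\partial_1$ kills a set of generators, and $\partial_1=0$ by the
Leibniz rule.

Step 4. Let $s\ge2$ and suppose $\partial_1=\dots=\partial_{s-1}=0$. Then
$\mathcal E_s=\mathcal E_1$ is generated in degrees at most $2m-1$. Since
$\partial_s$ lowers the degree by $2sm-1>2m-1$, it kills the generators and is zero.
By induction, $\dim\mathcal E_\infty=2^{n-m}$.

Fact~\ref{fact:Oh}~3) now gives the second assertion. The first follows from it,
because an empty intersection is transverse.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

By Proposition~\ref{prop:sym} for $r=2$ and Theorem~\ref{thm:floer} for $r\ge3$,
the set $\Lambda\cap g^{-1}\cdot\Lambda$ is non-empty for every $g\in G$.
Lemma~\ref{lem:bij} then gives
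\begin{equation}\label{eqn:DXZ}
 G=L\,X\,L_1 .
\end{equation}

i) $\Leftrightarrow$ ii). For $l,l'\in L$, the equation $glV=l'V$ is the same as
$l'^{-1}gl\in G_V$.

ii) $\Rightarrow$ iii). The matrices $V_i^*V_i$ are constant along the orbit $LV$.
Let $g$ exchange the $i$-th and $j$-th blocks. Then $glV=l'V$ forces
$V_i^*V_i=V_j^*V_j$. Since $\sum_iV_i^*V_i=I_{m'}$, we get iii).

iii) $\Rightarrow$ i). Each $\sqrt r\,V_i$ is an isometry $\C^{m'}\to\C^m$. So
$m'\le m$, and $\sqrt r\,V_i$ consists of the first $m'$ columns of some
$u_i\in U(m)$. Put $l:=\diag(u_1,\dots,u_r)$. Then $V$ consists of the first $m'$
columns of $lE$, and $G_V\supset lXl^{-1}$. By \eqref{eqn:DXZ},
$LG_VL\supset LXL=G$. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\begin{proof}[Proof of part 1)]
The map $G\times\Lambda\to\Gr$, $(g,P)\mapsto g\cdot P$, is a submersion. By
parametric transversality, $g^{-1}\cdot\Lambda$ is transverse to $\Lambda$ for
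almost every $g$. The lower bound follows from Lemma~\ref{lem:bij},
Proposition~\ref{prop:sym} and Theorem~\ref{thm:floer}.

To attain it we use a classical Morse function. Let $C:=\diag(1,2,\dots,m)$ and
$h_0(u):=\operatorname{Re}\tr(Cu)$ on $U(m)$. A point $u$ is critical if and only
if $Cu$ is Hermitian. In that case $(Cu)^2=Cu(Cu)^*=C^2$, so $Cu$ commutes with
$C^2$ and is diagonal. Hence the critical points are the $2^m$ matrices
$u=\diag(\varepsilon_1,\dots,\varepsilon_m)$ with $\varepsilon_a=\pm1$. For
$Y\in\mathfrak u(m)$ we have
\[
 \frac{d^2}{dt^2}\Big|_{t=0}h_0(ue^{tY})
 =-\sum_a a\varepsilon_a|Y_{aa}|^2
  -\sum_{a<b}(a\varepsilon_a+b\varepsilon_b)|Y_{ab}|^2 ,
\]
which is a non-degenerate quadratic form.

Let $A$ be the Hermitian matrix with blocks $A_{i,i+1}=A_{i+1,i}=C$ and all other
blocks zero. On $\Lambda$, the function $h(P):=\tr(AP)$ equals
$\frac2r\sum_{i=1}^{r-1}h_0(p_{i,i+1}(P))$. The diffeomorphism \eqref{eqn:chain}
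exists for every $r\ge2$. So $h|_\Lambda$ is a Morse function with $2^{n-m}$
critical points.

Identify a neighbourhood of $\Lambda$ symplectically with a neighbourhood of the
zero section of $T^*\Lambda$. For small $t$, the submanifold
$\exp(\ii tA)\cdot\Lambda$ is the graph of a one-form $\lambda_t$. As $t\to0$, the
form $\lambda_t/t$ converges in $C^1$ to a non-zero multiple of $d(h|_\Lambda)$.
Thus for small $t\ne0$ the graph meets $\Lambda$ transversally in exactly
$2^{n-m}$ points. By compactness and transversality, the same holds for all
elements of $G$ near $\exp(\ii tA)$. Lemma~\ref{lem:bij} finishes the proof.
\end{proof}

\begin{proof}[Proof of part 2)]
We iterate along the chain $G=G_0\supset G_1\supset\dots\supset G_{r-1}=L_{r-1}$.
Fix $i\le r-2$, and let $F$ be the frame formed by the coordinate vectors of the
$(i+1)$-st block. Its stabilizer in $G_i$ is $G_{i+1}$. The frame $b_iF$ plays the
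role of $E$ for the pair $(G_i,L_i)$, and its stabilizer in $G_i$ is
$b_iG_{i+1}b_i^{-1}$. So \eqref{eqn:DXZ}, applied with $r-i$ blocks, reads
\[
 G_i=(L_ib_i)\,G_{i+1}\,(b_i^{-1}L_{i+1}).
\]
Substituting these identities into one another for $i=0,\dots,r-2$ gives the
formula. The number of copies of $U(m)$ in it is
$\sum_{i=0}^{r-1}(r-i)+\sum_{i=1}^{r-1}(r-i)=r^2$.
\end{proof}

\section{Applications to error correction and unequal blocks}\label{sec:codes}

Let $\Pi_1,\dots,\Pi_r$ be the projections onto the blocks. If $g=DxZ$, then the
frame $V=DE$ satisfies $g^{-1}V=Z^{-1}E$, and therefore
\[
 V^*\Pi_iV=V^*(g\Pi_ig^{-1})V=\tfrac1rI_m\qquad(1\le i\le r).
\]
So the two measurements $(\Pi_i)$ and $(g\Pi_ig^{-1})$ have a common code of
dimension $m=n/r$. Their projections span an operator system of dimension at most
$2r-1$. For this system Theorem~\ref{thm:C} guarantees only about half as much, but
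it needs no structure at all.

We prove Theorem~\ref{thm:C} by descent, in the manner of Roudneff's variational
proof \cite{Ro} of Tverberg's theorem. Let $\mathcal S$ be spanned by Hermitian
matrices $A_1=I_n,A_2,\dots,A_d$. We use the real inner product
$\langle Y,Y'\rangle=\operatorname{Re}\tr(Y^*Y')$ on matrices. For
$V\in M(n,k;\C)$, let $B_a(V)$ be the traceless part of $V^*A_aV$, and put
\[
 f(V):=\sum_{a=1}^d\|B_a(V)\|^2 .
\]
Let $V$ minimize $f$ on the sphere $\|V\|=1$. If $f(V)=0$, then $V^*V=I_k/k$, and
the columns of $V$ span a code of dimension $k$.

The gradient of $f$ is $4\sum_aA_aVB_a(V)$, and its inner product with $V$ is
$4f(V)$. Hence the minimizer satisfies
\begin{equation}\label{eqn:lagrange}
 \sum_{a=1}^dA_aVB_a(V)=f(V)\,V .
\end{equation}

\begin{lemma}\label{lem:descent}
Suppose there is a non-zero $Y\in M(n,k;\C)$ such that
\begin{equation}\label{eqn:free}
 \langle Yq,\,A_aVB\rangle=0
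\end{equation}
for all $a$, all $q\in SU(k)$ and all traceless Hermitian $B$. Then $f(V)=0$.
\end{lemma}

\begin{proof}
Assume $f(V)>0$ and normalize $\|Y\|=1$. By \eqref{eqn:lagrange} and
\eqref{eqn:free}, we have $\langle Yq,V\rangle=0$. So
$V_{t,q}:=(\cos t)V+(\sin t)Yq$ lies on the unit sphere. Condition \eqref{eqn:free}
says that the Hermitian matrix $(Yq)^*A_aV+V^*A_aYq$ is scalar. Therefore
\[
 B_a(V_{t,q})=\cos^2t\;B_a(V)+\sin^2t\;q^*B_a(Y)q .
\]
By Schur's lemma, the average of $q^*B_a(Y)q$ over $SU(k)$ is zero. Thus
\[
 \int_{SU(k)}f(V_{t,q})\,dq=\cos^4t\;f(V)+\sin^4t\;f(Y).
\]
For small $t\ne0$ this is less than $f(V)$, contrary to minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
First let $n\ge dk$, and suppose $f(V)>0$. We rewrite \eqref{eqn:lagrange} as
\[
 A_1V\bigl(B_1(V)-f(V)I_k\bigr)+\sum_{a\ge2}A_aVB_a(V)=0 .
\]
The matrix in parentheses has trace $-kf(V)\ne0$. So the $dk$ columns of
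$A_1V,\dots,A_dV$ are linearly dependent, and they span a proper subspace of $\C^n$.
Let $Y\ne0$ have all its columns orthogonal to this subspace. Then $Y^*A_aV=0$ for
every $a$, so \eqref{eqn:free} holds, and Lemma~\ref{lem:descent} gives a
contradiction. Hence $\kappa(n,d)\ge\lfloor n/d\rfloor$.

Next let $k=2$ and $n>d$. The quaternion algebra $\mathbb H=\R\cdot SU(2)$ is a real
subalgebra of $M(2,\C)$ of dimension $4$, and $\ii\mathbb H$ contains every traceless
Hermitian matrix. The real subspace
\[
 W:=\sum_{a=1}^d\ii A_aV\,\mathbb H\ \subset\ M(n,2;\C)
\]
has dimension at most $4d<4n$. Right multiplication by $SU(2)$ is isometric and
preserves $W$, so it preserves $W^\perp$. Any non-zero $Y\in W^\perp$ therefore
satisfies \eqref{eqn:free}. Hence $\kappa(n,d)\ge2$.

For the upper bound we use the standard example. Let $\mathcal S$ be spanned by $d$
mutually orthogonal projections with sum $I_n$, each of rank at most
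$\lceil n/d\rceil$. On a code, at least one of them compresses to a non-zero scalar,
and its rank bounds the dimension of the code. So $\kappa(n,d)\le\lceil n/d\rceil$,
and in particular $\kappa(d,d)=1$.
\end{proof}

Finally we return to double cosets, now with blocks of any sizes. Let $p,q\ge2$ and
\[
 L=U(n_1)\times\dots\times U(n_p),\qquad H=U(n'_1)\times\dots\times U(n'_q)
\]
be Levi subgroups of $G=U(n)$ whose blocks all have size at least $m$. Let $F_i$ be
the frame formed by the first $m$ coordinate vectors of the $i$-th block of $L$. We
define a product of $p-1$ circle groups by
\[
 T_L:=T_2T_3\cdots T_p\subset O(n),\qquad T_i:=\exp\R(F_iF_1^*-F_1F_i^*).
\]
This is the set used in \cite[Theorem~5.1]{Ko}, with each rotation repeated $m$
times. We define $T_H$ in the same way. The frame $F_1$ is the same for $L$ and $H$,
and we write $U(n-m)$ for its stabilizer.

\begin{theorem}\label{thm:unequal}
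If $n\ge(p+q-1)m$, or if $m=2$, then
\[
 G=L\;T_L\;U(n-m)\;T_H^{-1}\;H .
\]
\end{theorem}

\begin{proof}
Let $\Pi_i$ and $\Pi'_j$ be the projections onto the blocks of $L$ and $H$, and let
$g\in G$. The matrices $\Pi_i$ and $g\Pi'_jg^{-1}$ span an operator system of
dimension at most $p+q-1$. If $m=2$, then $n\ge\max(2p,2q)>p+q-1$. So under either
hypothesis, Theorem~\ref{thm:C} gives a frame $V$ with $m$ columns which span a code.

Write $V^*\Pi_iV=a_i^2I_m$ with $a_i\ge0$. Then $\sum_ia_i^2=1$, and $\Pi_iV$ is
$a_i$ times an isometry into the $i$-th block. Hence $V=l\sum_ia_iF_i$ for some
$l\in L$. Spherical coordinates show that $\sum_ia_iF_i=tF_1$ for some $t\in T_L$.
In the same way, $g^{-1}V=ht'F_1$ with $h\in H$ and $t'\in T_H$. Thus
$t^{-1}l^{-1}g\,h\,t'$ fixes $F_1$, as required.
\end{proof}

\end{document}
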